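\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hk{\mathcal{K}}
\def\hl{\mathcal{L}}
\def\hp{\mathcal{P}}
\def\hr{\mathcal{R}}
\def\eps{\varepsilon}

\begin{document}

\title{\bf\Large The maximum diversity of families with bounded matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\hf\subset\binom{[n]}{k}$ let $\gamma_t(\hf)$ be the least number of members that survive the deletion of $t$ vertices. We prove that if $\hf$ has no $s+1$ pairwise disjoint members and $n\geq Csk$, where $C$ is an absolute constant, then $\gamma_s(\hf)\leq\sum_{j\geq2}\binom{s+1}{j}\binom{n-2s-1}{k-j}$. The bound is attained, and it extends the diversity theorem for intersecting families to every matching number. More generally, we find the maximum of $\gamma_t(\hf)$ for all $t<2s$, in a range of $n$ that is optimal for $k\geq 3$ up to a constant factor. The main tool is a rainbow matching theorem for families with small degrees, proved by shifting ad extremis.
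\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\binom{V}{k}$ stand for the set of all $k$-subsets of $V$. The {\it matching number} $\nu(\hf)$ of a family $\hf$ is the largest number of pairwise disjoint members in it. Thus $\nu(\hf)\leq1$ means that $\hf$ is {\it intersecting}. For $\hf\subset\binom{[n]}{k}$ the condition $\nu(\hf)\leq s$ is a restriction only when $n\geq(s+1)k$. The basic examples satisfying it are
\[
\ha_i=\left\{F\in\binom{[n]}{k}\colon |F\cap[(s+1)i-1]|\geq i\right\},\quad 1\leq i\leq k.
\]
The Erd\H{o}s Matching Conjecture \cite{E65} says that $\ha_1$ or $\ha_k$ is a largest such family.

\begin{thm}[\cite{F13}]
If $n\geq(2s+1)k-s$, $\hf\subset\binom{[n]}{k}$ and $\nu(\hf)\leq s$, then $|\hf|\leq|\ha_1|$.
\end{thm}

For large $s$ the range was extended by Frankl and Kupavskii \cite{FK22}, and the recent preprints \cite{CSW,EMT} prove the whole conjecture for large $s$. A stability theorem of Hilton--Milner type can be found in \cite{FK19}.

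All members of $\ha_1$ are destroyed by deleting $s$ vertices. To measure how far a family is from having this property, define
\[
\hf(\bar T)=\{F\in\hf\colon F\cap T=\emptyset\},\qquad \gamma_t(\hf)=\min_{|T|=t}|\hf(\bar T)|.
\]
For an intersecting family, $\gamma_1(\hf)$ is its {\it diversity}. Lemons and Palmer \cite{LP} showed that the diversity is maximized by $\ha_2$ when $n$ is large. Kupavskii \cite{Ku} reached a range linear in $k$ and Frankl \cite{F20} obtained $n>72k$. Frankl and Wang then proved the following.

\begin{thm}[\cite{FW}]\label{thm-fw}
If $n>36k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then $\gamma_1(\hf)\leq\binom{n-3}{k-2}$.
\end{thm}

Recently Zhang \cite{Z} established the same bound for $n\geq\max\{4k,6000\}$.

The corresponding question for the matching problem asks for the maximum of $\gamma_s(\hf)$ subject to $\nu(\hf)\leq s$. To our knowledge it originates with Frankl and Kupavskii \cite{FK22}. When $k$ and $s$ are fixed and $n\to\infty$, the sunflower method reduces it to a question about graphs, and we claim no novelty for that regime. For $s\geq2$ we know of no exact result with $n$ linear in $k$. We answer the question as soon as $n$ exceeds the trivial bound $(s+1)k$ by a constant factor.

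\begin{thm}\label{thm-main0}
There is an absolute constant $C$ with the following property. Let $k\geq2$, $s\geq1$, $n\geq Csk$, and let $\hf\subset\binom{[n]}{k}$ satisfy $\nu(\hf)\leq s$. Then
\begin{align}
\gamma_s(\hf)\leq\gamma_s(\ha_2)=\sum_{j=2}^{s+1}\binom{s+1}{j}\binom{n-2s-1}{k-j}.
\end{align}
In case of equality $\hf$ is contained in a copy of $\ha_2$.
\end{thm}

This is the case $t=s$ of the next theorem, whose case $t=0$ is the original matching problem. For pairwise disjoint sets $Z_1,\ldots,Z_r$ let $\ha(Z_1,\ldots,Z_r)$ consist of the $k$-sets having at least two elements in some $Z_i$.

\begin{thm}\label{thm-main1}
There is an absolute constant $C$ with the following property. Let $k\geq2$, $0\leq t<2s$ and
\begin{align}\label{range}
n\geq\frac{Cs^3k}{(2s-t)^2}.
\end{align}
If $\hf\subset\binom{[n]}{k}$ and $\nu(\hf)\leq s$, then
\begin{align}\label{ineq-main}
\gamma_t(\hf)\leq\max\{\gamma_t(\ha_1),\gamma_t(\ha_2)\}.
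\end{align}
In case of equality, either $\hf$ is contained in a copy of $\ha_1$ or $\ha_2$, or $t=2s-1$ and $\hf\subset\ha(Z_1,\ldots,Z_r)$ with $|Z_i|=2s_i+1$, $s_i\geq1$, $\sum s_i=s$.
\end{thm}

Note that $\gamma_t(\ha_i)=|\ha_i(\overline{[t]})|$. For $t\leq1.99s$ the bound \eqref{range} has the order $sk$. Its growth as $t$ approaches $2s$ cannot be avoided.

\begin{fact}
If $k\geq3$, $t<2s$ and $(s+1)k\leq n\leq\frac{s^3k}{400(2s-t)^2}$, then $\ha_3$ violates \eqref{ineq-main}.
\end{fact}

\begin{proof}
The assumptions force $t>s$, so $\gamma_t(\ha_1)=0$. Since $n-k\geq sk$, we have $\binom{n-3s-2}{k-3}\geq(1-\frac3k)^{k-3}\binom{n-3}{k-3}\geq e^{-3}\binom{n-3}{k-3}$. Hence
\[
\gamma_t(\ha_3)\geq\frac{s^3}{6e^3}\binom{n-3}{k-3}>(2s-t)^2\,\frac{3n}{k}\binom{n-3}{k-3}\geq\binom{2s+1-t}{2}\binom{n-2}{k-2}\geq\gamma_t(\ha_2).\qedhere
\]
\end{proof}

On the way to Theorem \ref{thm-main1} we obtain an approximation theorem valid for all values of the parameters.

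\begin{thm}\label{thm-main2}
Let $d,k,s\geq1$, $\hf\subset\binom{[n]}{k}$ and $\nu(\hf)\leq s$. Then there is a family $\hk$ of non-empty sets of size at most $d$ such that $\nu(\hk)\leq s$ and all but at most
\[
\left(\frac{400d(s+1)k}{n}\right)^{d+1}\binom nk
\]
members of $\hf$ contain a member of $\hk$.
\end{thm}

Approximations of this kind go back to Dinur and Friedgut \cite{DF} for intersecting families and to Keller and Lifshitz \cite{KL} for fixed $s$. Keevash, Lifshitz, Long and Minzer \cite{KLLM} carried the junta method to $n\geq Csk$ by global hypercontractivity, and their cross-containment results are relatives of Theorem \ref{thm-rainbow} below. Frankl and Kupavskii \cite{FKj} treated shifted families by elementary means. The spread approximations of Kupavskii and Zakharov \cite{KZ} apply to arbitrary families but cost a logarithmic factor.

Our starting point is the idea behind Theorem \ref{thm-fw}. Frankl and Wang shift a family for as long as a bound on its maximum degree survives. They show that a few vertices meet all the pairs that resist shifting, and then use shiftedness on the remaining vertices. We apply this idea to many families at once, preserving a bound on the sum of their relative degrees.

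We close the introduction with some notation and one classical result. The {\it density} of $\hg\subset\binom{V}{j}$ is $\mu(\hg)=|\hg|/\binom{|V|}{j}$. For $S\subset Q\subset V$ put
\[
\hg(S)=\{G\setminus S\colon S\subset G\in\hg\},\qquad \hg(S,Q)=\{G\setminus Q\colon G\in\hg,\ G\cap Q=S\}.
\]
These are regarded as families on $V\setminus S$ and $V\setminus Q$, respectively, and $\hg(\bar Q)=\hg(\emptyset,Q)$. We omit the braces around singletons. Let $\varrho(\hg)=\max_v|\hg(v)|/|\hg|$. The family $\{\emptyset\}$ is allowed; it has $\mu=1$ and $\varrho=0$. A {\it rainbow matching} for a list of families is a choice of pairwise disjoint sets, one from each family.

The Tutte--Berge formula will be used in the following form.

\begin{thm}[see \cite{LoP}]\label{thm-tb}
For every graph $G$ there are pairwise disjoint vertex sets $A,Z_1,\ldots,Z_r$ with $|Z_i|=2s_i+1\geq3$ and $|A|+\sum s_i=\nu(G)$, such that each edge meets $A$ or lies inside some $Z_i$.
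\end{thm}

\section{Shifting ad extremis for several families}

In Sections 2 and 3, $V$ is a finite ordered set, $k\geq1$ and $p=k/|V|$. A {\it family on $V$} is a subset of $\binom Vj$, where $0\leq j\leq k$ and $j$ may depend on the family. A {\it random set} is a uniformly chosen member of such a layer $\binom Vj$. For a random set $X$, $W\subset V$ and $i\geq1$,
\begin{align}\label{basic}
\Pr[|X\cap W|\geq i]\leq\mathbb{E}\binom{|X\cap W|}{i}\leq\binom{|W|}{i}p^i\leq\left(\frac{e|W|p}{i}\right)^i.
\end{align}

For $x<y$ the shift $S_{xy}$ replaces $y$ by $x$ in each member that contains $y$ but not $x$, unless the resulting set is already in the family. It preserves the size of a family. When applied to several families simultaneously, it does not create a rainbow matching (see \cite{F87,HLS}).

Suppose that $V$ is the disjoint union of a set $U$ and $[N]$. A family is {\it initial on $[N]$} if it is fixed by $S_{xy}$ for all $1\leq x<y\leq N$. The following two facts are standard tools for shifted families (cf. \cite{F87,FKj}).

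\begin{fact}\label{fact-hall}
Let $\hh_1,\ldots,\hh_r$ be initial on $[N]$. Suppose that the sets $H_i\in\hh_i$ have pairwise disjoint traces on $U$ and that $\sum_i|H_i\cap[x]|\leq x$ for all $x\in[N]$. Then the families have a rainbow matching.
\end{fact}

\begin{proof}
List the pairs $(y,i)$ with $y\in H_i\cap[N]$ in non-decreasing order of $y$. By assumption the $j$th pair $(y,i)$ satisfies $y\geq j$. For each $j$, replace this element $y$ of $H_i$ by $j$. The new sets are pairwise disjoint, and by initiality they belong to their respective families.
\end{proof}

For integers $m\geq1$ and $j\geq0$, call a set $X$ {\it $(m,j)$-sparse} if $|X\cap[x]|\leq\frac{x}{2m}$ for all $x\in[N]$ with $x\geq2mj$.

\begin{fact}\label{fact-sparse}
If $4emp\leq1$, then a random set fails to be $(m,j)$-sparse with probability at most $2(2emp)^{j+1}$.
\end{fact}

\begin{proof}
If the condition fails at $x$, then $|X\cap[2mi]|\geq i$ for $i=\lfloor x/(2m)\rfloor+1\geq j+1$. By \eqref{basic} the probability is at most $\sum_{i\geq j+1}(2emp)^i$.
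\end{proof}

We can now prove our main tool. The point is that conditions (i) and (ii) do not involve $m$, which may be much larger than $q$.

\begin{thm}\label{thm-rainbow}
Let $d,q\geq1$ and $m\geq0$. Let $\hg_1,\ldots,\hg_q,\hl_1,\ldots,\hl_m$ be families on $V$ such that
\begin{itemize}
\item[(i)] $\ell(v):=\sum_{i=1}^q|\hg_i(v)|/|\hg_i|\leq\frac1{8d}$ for all $v\in V$;
\item[(ii)] $\mu(\hg_i)\geq(100dqp)^{d+1}$ for all $i$;
\item[(iii)] $\mu(\hl_j)\geq100(m+d^2q)p$ for all $j$.
\end{itemize}
Then these $q+m$ families have a rainbow matching.
\end{thm}

\begin{proof}
Suppose not. Following \cite{F24,FW}, shift the families {\it ad extremis} with respect to (i). That is, as long as some simultaneous shift changes one of the families and keeps (i) valid, apply it. Each step lowers the sum of the positions of all elements of all members, so the process ends. The final families satisfy (i)--(iii) and have no rainbow matching. A pair $x<y$ is {\it shift-resistant} if $S_{xy}$ does not fix all of them.

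Put $U=\{v\colon\ell(v)>\frac1{16d}\}$. The shift $S_{xy}$ preserves $\ell(x)+\ell(y)$ and all other values of $\ell$. So it cannot destroy (i) if $x,y\notin U$. Hence $U$ meets every shift-resistant pair.

\begin{claim}
$|U|<16d(d+1)q$.
\end{claim}

\begin{proof}
Otherwise take $W\subset U$ of size $16d(d+1)q$, so that $\sum_{v\in W}\ell(v)>(d+1)q$. Let $G$ be a uniformly chosen member of $\hg_i$. By \eqref{basic} and (ii),
\[
\mathbb{E}|G\cap W|\leq d+\mathbb{E}\binom{|G\cap W|}{d+1}\leq d+\frac{(16edqp)^{d+1}}{\mu(\hg_i)}\leq d+1.
\]
Summing over $i$ gives $\sum_{v\in W}\ell(v)\leq(d+1)q$, a contradiction.
\end{proof}

Identify $V\setminus U$ with $[N]$, keeping the order. All our families are initial on $[N]$. Let $J=U\cup([2dq]\cap[N])$, so $|J|\leq17d(d+1)q$. Call $G\in\hg_i$ {\it good} if $|G\cap J|\leq d$ and $G$ is $(q,d)$-sparse. Condition (ii) forces $100dqp\leq1$. By \eqref{basic} and Fact \ref{fact-sparse}, the members that are not good have density at most
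\[
(17edqp)^{d+1}+2(2eqp)^{d+1}\leq\tfrac12(100dqp)^{d+1}.
\]
Thus at least half of the members of each $\hg_i$ are good.

\begin{claim}
There are good sets $G_i\in\hg_i$, $1\leq i\leq q$, with pairwise disjoint traces on $J$.
\end{claim}

\begin{proof}
We use the counting argument for independent transversals (cf. \cite{WW}). Choose the $G_i$ independently and uniformly among the good members, and let $c_{ij}=\Pr[G_i\cap G_j\cap J\neq\emptyset]$. For each $i$,
\[
\sum_{j\neq i}c_{ij}\leq\sum_{v\in J}\Pr[v\in G_i]\cdot2\ell(v)\leq d\cdot\frac{2}{8d}=\frac14.
\]
Let $P(I)$ be the probability that the traces $G_i\cap J$, $i\in I$, are pairwise disjoint; $P(\emptyset)=1$. We show by induction on $|I|$ that $P(I\cup\{i\})\geq P(I)/2$ for $i\notin I$. By independence and the induction hypothesis,
\[
P(I\cup\{i\})\geq P(I)-\sum_{j\in I}c_{ij}P(I\setminus\{j\})\geq P(I)-\tfrac14\cdot2P(I).
\]
Consequently $P([q])>0$.
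\end{proof}

If $m\geq1$, then (iii) forces $100mp\leq1$. A random set meets $J$ or fails to be $(m,0)$-sparse with probability at most $|J|p+4emp<100(m+d^2q)p$. So each $\hl_j$ has an $(m,0)$-sparse member $L_j$ disjoint from $J$.

The $q+m$ chosen sets have pairwise disjoint traces on $J$. This gives the hypothesis of Fact \ref{fact-hall} on $U$ and for $x\leq2dq$. For $x>2dq$ the sets $G_i$ contribute at most $x/2$ in total, and so do the sets $L_j$. Hence there is a rainbow matching, a contradiction.
\end{proof}

For the exact bound we also need to control a single family of arbitrarily small density.

\begin{lem}\label{lem-exact}
Let $m\geq1$, $mp\leq10^{-3}$ and $0\leq\delta\leq0.9$. Suppose that the families $\hb,\hl_1,\ldots,\hl_m$ on $V$ have no rainbow matching and that $\mu(\hl_i)\geq1-\delta$ for all $i$. Then $\mu(\hb)\leq3000p^3\delta$.
\end{lem}

\begin{proof}
We may assume that $V=[N]$, that all the families are initial and that $\hb\neq\emptyset$. Let $j\geq0$ be least such that $\hb$ has a $(1,j)$-sparse member $B$. Then $j\leq k\leq N/4$.

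A random set avoids $[2j]$ with probability at least $(1-2p)^{2j}$. Given this event, it is $(m,0)$-sparse with probability at least $1-8emp>0.97$, by Fact \ref{fact-sparse} applied on $[N]\setminus[2j]$. If every $\hl_i$ contained an $(m,0)$-sparse set avoiding $[2j]$, then Fact \ref{fact-hall} would apply to these sets and $B$. Therefore
\[
\delta\geq0.97(1-2p)^{2j}.
\]
As $\delta\leq0.9$ and $p\leq10^{-3}$, this gives $j\geq3$ and $\delta\geq2^{-j}$. No member of $\hb$ is $(1,j-1)$-sparse, so Fact \ref{fact-sparse} yields
\[
\mu(\hb)\leq2(2ep)^j\leq2(4ep)^j\delta\leq2(4ep)^3\delta\leq3000p^3\delta.\qedhere
\]
\end{proof}

\section{Kernels and the proof of Theorem \ref{thm-main2}}

In this section we combine Theorem \ref{thm-rainbow} with the peeling step of Kupavskii and Zakharov \cite{KZ}. Throughout, $R\geq1$ and $Rp\leq1$.

\begin{defn}
A set $S$ with $|S|\leq d$ is a {\it $(d,R)$-kernel} of a family $\hg$ on $V$ if some $\hp\subset\hg(S)$ satisfies $\mu(\hp)\geq(Rp)^{d+1}$ and $\varrho(\hp)\leq1/R$.
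\end{defn}

The empty set may be a kernel. Every $(1,R)$-kernel is also a $(2,R)$-kernel.

\begin{lem}\label{lem-peel}
The members of $\hg$ that contain no $(d,R)$-kernel of $\hg$ form a family of density at most $(Rp)^{d+1}$.
\end{lem}

\begin{proof}
Call this family $\hr$ and suppose that $\mu(\hr)>(Rp)^{d+1}$. Let $S$ be maximal under inclusion with $|\hr(S)|\geq R^{-|S|}|\hr|$. Then $\varrho(\hr(S))\leq1/R$ and
\[
1\geq\mu(\hr(S))\geq(Rp)^{-|S|}\mu(\hr)>(Rp)^{d+1-|S|}.
\]
So $|S|\leq d$, and $S$ is a kernel contained in a member of $\hr$, a contradiction.
\end{proof}

\begin{lem}\label{lem-extend}
Let $q\geq1$, $m\geq0$ and $R\geq400dq$. Let $\hg_1,\ldots,\hg_q,\hl_1,\ldots,\hl_m$ be families on $V$ with $\mu(\hl_j)\geq300(m+d^2q)p$ for all $j$. Suppose that $S_1,\ldots,S_q$ are pairwise disjoint and that $S_i$ is a $(d,R)$-kernel of $\hg_i$. Then the $q+m$ families have a rainbow matching.
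\end{lem}

\begin{proof}
Let $\hp_i\subset\hg_i(S_i)$ be as in the definition, and put $W=\bigcup S_i$. Since $|W|\leq dq$ and $|V|\geq R$, we have $k/|V\setminus W|\leq2p$. A proportion of at most $dq/R\leq\frac12$ of the members of $\hp_i$ meet $W$. The others form a family $\hp_i'$ on $V\setminus W$ with
\[
\varrho(\hp_i')\leq\frac2R\leq\frac1{8dq},\qquad\mu(\hp_i')\geq\tfrac12(Rp)^{d+1}\geq(200dqp)^{d+1}.
\]
Also $\mu(\hl_j(\bar W))\geq\mu(\hl_j)-dqp\geq200(m+d^2q)p$. Apply Theorem \ref{thm-rainbow} on $V\setminus W$, and add $S_i$ to the set chosen from $\hp_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main2}]
Let $V=[n]$ and $R=400d(s+1)$. If $Rp>1$, take $\hk=\emptyset$. Otherwise let $\hk$ consist of all $(d,R)$-kernels of $\hf$. Apply Lemma \ref{lem-extend} with $q=s+1$, $m=0$ and all $\hg_i=\hf$. It shows that no sequence of $s+1$ kernels is pairwise disjoint. Thus $\emptyset\notin\hk$ and $\nu(\hk)\leq s$. Lemma \ref{lem-peel} bounds the number of members containing no kernel.
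\end{proof}

\section{Families with large $\gamma_t(\hf)$}

In this section we prove Theorem \ref{thm-main1}. Put
\[
u=2s+1-t,\qquad p=\frac kn,\qquad\eps=\frac{s^3p}{u^2},\qquad M=\binom{n-2}{k-2}.
\]
Then $2\leq u\leq3s$, $\eps\leq1/C$ and $sp\leq9\eps$. All constants implicit in $O(\cdot)$ are absolute and independent of $C$, and we take $C$ large compared with them. The results of Sections 2 and 3 will be applied on sets $V=[n]\setminus Q$ with $|Q|\leq3s$, for which $k/|V|\leq2p$.

We have $p^2\binom nk\leq2M$ and $M\leq p\binom{n-1}{k-1}$. The union bound gives, for $j\in\{1,2\}$, $j\leq x\leq3s$ and $S\subset Q$,
\begin{align}\label{restrict}
\binom{n-x}{k-j}\geq(1-xp)\binom{n-j}{k-j},\qquad\mu(\hf(S,Q))\geq\mu(\hf(S))-|Q|p.
\end{align}
Let $f(x)$ be the number of $k$-subsets of an $(n-t)$-set that have at least two elements in a fixed $x$-subset. By \eqref{restrict},
\begin{align}\label{lower}
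\gamma_t(\ha_1)\geq(1-O(\eps))(s-t)\binom{n-1}{k-1},\qquad\gamma_t(\ha_2)=f(u)\geq(1-O(\eps))\binom u2M.
\end{align}

From now on we assume that $\nu(\hf)\leq s$ and
\begin{align}\label{assume}
|\hf(\bar T)|\geq\Gamma:=\max\{\gamma_t(\ha_1),\gamma_t(\ha_2)\}\quad\mbox{whenever }|T|\leq t.
\end{align}
It is enough to show that $\hf$ lies in one of the families listed in Theorem \ref{thm-main1}, since each of them has $\gamma_t\leq\Gamma$. For $\ha(Z_1,\ldots,Z_r)$ and $t=2s-1$ this is seen by deleting all but two vertices of $Z_1$ and all but one vertex of each other $Z_i$.

Call a vertex $v$ {\it heavy} if $\mu(\hf(v))\geq\frac12$.

\begin{lem}\label{lem-star}
If $t<s$ and there are at least $t$ heavy vertices, then $\hf$ is contained in a copy of $\ha_1$.
\end{lem}

\begin{proof}
Let $Q$ consist of all heavy vertices, or of $s$ of them if there are more. Put $q=s-|Q|$ and $\hb=\hf(\bar Q)$. By \eqref{restrict} the families $\hl_v=\hf(v,Q)$, $v\in Q$, have density at least $\frac1{10}$.

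Suppose that $q\geq1$, and let $R=400(q+1)$. Since $\nu(\hf)\leq s$, there is no rainbow matching for $q+1$ copies of $\hb$ and the families $\hl_v$. By Lemma \ref{lem-extend}, the $(1,R)$-kernels of $\hb$ are singletons and there are at most $q$ of them. None of these vertices is heavy. Lemma \ref{lem-peel} gives
\[
|\hb|\leq\frac q2\binom{n-1}{k-1}+O(q^2p^2)\binom nk<q\binom{n-s}{k-1}.
\]
For a $t$-set $T\subset Q$ it follows that
\[
|\hf(\bar T)|\leq\binom{n-t}{k}-\binom{n-s+q}{k}+|\hb|<\binom{n-t}{k}-\binom{n-s}{k}=\gamma_t(\ha_1),
\]
contrary to \eqref{assume}.

So $q=0$. Choose $v\in Q$ maximizing $\delta=1-\mu(\hl_v)$, and a $t$-set $T\subset Q\setminus\{v\}$. By Lemma \ref{lem-exact}, $|\hb|=O(p^3\delta)\binom nk$. Hence
\[
|\hf(\bar T)|\leq\gamma_t(\ha_1)-\delta\binom{n-s}{k-1}+O(p^2\delta)\binom{n-1}{k-1}.
\]
Now \eqref{assume} forces $\delta=0$, and then $\hb=\emptyset$.
\end{proof}

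\begin{proof}[Proof of Theorem \ref{thm-main1}]
By Lemma \ref{lem-star} we may assume that $t\geq s$ or that there are fewer than $t$ heavy vertices.

Take $\hk$ from Theorem \ref{thm-main2} with $d=2$. Apply Theorem \ref{thm-tb} to the pairs of $\hk$ that avoid all singletons of $\hk$. Add these singletons to $A$, and enlarge $A$ further if necessary. We obtain pairwise disjoint sets $A,Z_1,\ldots,Z_r$ with $|A|=a$, $|Z_i|=2s_i+1\geq3$ and $a+\sum s_i=s$, such that all but
\[
O(s^3p^3)\binom nk=O(\eps u^2M)
\]
members of $\hf$ meet $A$ or have two elements in some $Z_i$.

\begin{claim}\label{claim-a}
$a\leq t$ and $t\geq s/2$.
\end{claim}

\begin{proof}
The sets $Z_i$ contain at most $3s(s-a)$ pairs in total. Suppose that $a>t$. Then $t<s$, so some $t$-set $T\subset A$ contains all heavy vertices of $A$. By \eqref{lower},
\[
|\hf(\bar T)|\leq\left(\frac{a-t}{2}+3sp(s-a)\right)\binom{n-1}{k-1}+O(\eps u^2M)\leq\left(\frac12+O(\eps)\right)\Gamma,
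\]
a contradiction. Thus $a\leq t$, and so $\Gamma\leq|\hf(\bar A)|=O(s^2M)=O(\eps s)\binom{n-1}{k-1}$. Comparing with \eqref{lower} we get $s-t\leq O(\eps s)$.
\end{proof}

For a pair $P$ let $w(P)=\mu(\hf(P))=|\hf(P)|/M$. By \eqref{lower} and \eqref{assume} there is $\eta=O(\eps)$ such that
\begin{align}\label{key}
\sum_i\ \sum_{P\in\binom{Z_i\setminus T}{2}}w(P)\geq(1-\eta)\binom u2\quad\mbox{whenever }A\subset T,\ |T|\leq t.
\end{align}
The left side vanishes if $T$ consists of $A$ and all but one vertex of each $Z_i$. This set has size $2s-a$, so $2s-a>t$, that is, $a\leq u-2$.

\begin{claim}\label{claim-q}
If $u\geq3$, then there is a set $Q$ of size $2s+1-q$, where $0\leq q=O(\eps u)$, such that
\begin{itemize}
\item[(a)] $\sum_{z\in Q\setminus\{v\}}w(\{v,z\})\geq1.75s$ for all $v\in Q$;
\item[(b)] if $q\geq1$, then $\sum_{z\in Q}w(\{v,z\})\leq1.85s$ for all $v\notin Q$.
\end{itemize}
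\end{claim}

\begin{proof}
Choose integers $0\leq x_i\leq2s_i$ with $\sum x_i=u-1-a$ and $\sum x_i^2$ minimal. This is possible because $a\leq\min\{t,u-2\}$. Let $x_1$ be the largest of them. Deleting $A$ and all but $x_i+1$ vertices of each $Z_i$ uses exactly $t$ vertices. By \eqref{key},
\[
(1-\eta)\binom u2\leq\sum_i\binom{x_i+1}{2}\leq\frac{(x_1+1)(u-1)}2.
\]
Hence $x_1+1\geq(1-\eta)u$ and $a+\sum_{i\geq2}x_i\leq\eta u$. For $i\geq2$ we get $x_1-x_i\geq u-1-2\eta u>1$, so $x_i=2s_i$ by minimality. Therefore $h:=s-s_1\leq\eta u$.

Put $Z=Z_1$. By Claim \ref{claim-a} we have $2h\leq t$, so $|Z|\geq u$. Given a $u$-set $X\subset Z$, delete $A$, $Z\setminus X$ and all but one vertex of each other $Z_i$. These are $t-a$ vertices, and \eqref{key} gives
\begin{align}\label{defect}
\sum_{P\in\binom X2}(1-w(P))\leq\eta\binom u2.
\end{align}
The same bound then holds for all smaller subsets $X$ of $Z$.

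Let $Q_0$ be the set of all $v\in[n]$ with $\sum_{z\in Z\setminus\{v\}}w(\{v,z\})\geq1.8s$. Every $v\in Z\setminus Q_0$ satisfies
\[
\sum_{z\in Z\setminus\{v\}}(1-w(\{v,z\}))\geq0.2s-2h\geq\frac s{10}.
\]
Take $Y\subset Z\setminus Q_0$ of size $\min\{|Z\setminus Q_0|,\lfloor u/2\rfloor\}$. Let $X$ be the union of $Y$ and a uniformly chosen $\lceil u/2\rceil$-subset of $Z$. Each vertex of $Z$ lies in $X$ with probability at least $u/(6s)$. So the left side of \eqref{defect} has expectation at least $\frac12|Y|\cdot\frac s{10}\cdot\frac u{6s}$. It follows that $|Y|\leq60\eta u<\lfloor u/2\rfloor$, and hence $|Z\setminus Q_0|\leq60\eta u$.

Let $Q=Q_0$ if $|Q_0|\leq2s+1$. Otherwise let $Q$ be a $(2s+1)$-subset of $Q_0$ containing $Q_0\cap Z$. Then $q$, $|Q\setminus Z|$ and $|Z\setminus Q|$ are all at most $2h+60\eta u=O(\eps u)$. Both (a) and (b) now follow from the definition of $Q_0$.
\end{proof}

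If $u\geq3$, fix this set $Q$. If $u=2$, then $a=0$ and we put $Q=Z_1\cup\dots\cup Z_r$. Call a pair $P\subset Q$ {\it dense} if $\mu(\hf(P,Q))\geq\frac1{10}$. By \eqref{restrict}, a pair in $Q$ that is not dense has $w(P)\leq\frac18$.

For $u=2$, inequality \eqref{key} gives $w(P)\geq1-\eta$ for every pair $P$ inside a set $Z_i$, so all these pairs are dense. For $u\geq3$, (a) shows that each vertex of $Q$ lies in at least $1.75s-2s/8=1.5s$ dense pairs. A graph on $N$ vertices with minimum degree at least $\lfloor N/2\rfloor$ has a matching of size $\lfloor N/2\rfloor$. Thus, for $u\geq3$ and every $Y\subset Q$ with $|Y|\leq\lceil s/2\rceil$,
\begin{align}\label{matching}
Q\setminus Y\mbox{ contains }\lfloor|Q\setminus Y|/2\rfloor\mbox{ pairwise disjoint dense pairs.}
\end{align}

\medskip
{\noindent\bf Case 1.} Either $u=2$, or $u\geq3$ and $q=0$.
\medskip

By the {\it blocks} we mean the sets $Z_i$ if $u=2$, and the single set $Q$ if $u\geq3$. Call $S\subset Q$ {\it scattered} if it has at most one element in each block. We must show that no member of $\hf$ has a scattered trace on $Q$.

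Among the dense pairs inside blocks choose $P$ maximizing $\delta=1-\mu(\hf(P,Q))$. Every scattered $S$ is disjoint from $s$ pairwise disjoint dense pairs inside blocks. So $\mu(\hf(S,Q))=O(p^3\delta)$ by Lemma \ref{lem-exact}. Summing over $S$, the number of members with a scattered trace is $O(p^3\delta)\binom nk=O(p\delta M)$.

Keep a $u$-set containing $P$ in the block of $P$, and one vertex in each other block. The remaining vertices of $Q$ form a $t$-set $T$, and
\[
|\hf(\bar T)|\leq f(u)-\delta\binom{n-|Q|}{k-2}+O(p\delta M).
\]
By \eqref{restrict} and \eqref{assume} this forces $\delta=0$. Hence there are no members with a scattered trace, as required.

\medskip
{\noindent\bf Case 2.} $u\geq3$ and $q\geq1$.
\medskip

We show that this case is impossible. The error $O(\eps u^2M)$ is too large for this purpose, so we approximate a second time, with $q$ in place of $s$. Note that $q+1\leq2q=O(\eps s)$, and put $R=800(q+1)$. Let $\hh$ consist of the $(2,R)$-kernels of $\hf(\bar Q)$ and of the sets $S\cup\{z\}$, where $z\in Q$ and $S$ is a $(1,R)$-kernel of $\hf(z,Q)$. By Lemma \ref{lem-peel}, the number of $F\in\hf$ with $|F\cap Q|\leq1$ that contain no member of $\hh$ is
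\begin{align}\label{second}
O(q^3p^3)\binom nk+O(sq^2p^2)\binom{n-1}{k-1}=O(q^2M).
\end{align}
Define the {\it cost} of $H\in\hh$ as $2-|H\cap Q|$. It equals $1$ or $2$.

\begin{claim}\label{claim-cost}
Every sequence of pairwise disjoint members of $\hh$ has total cost at most $q$. In particular, $\emptyset\notin\hh$.
\end{claim}

\begin{proof}
Otherwise there is such a sequence $H_1,\ldots,H_j$ with $j\leq q+1$ and total cost at least $q+1$. Its members cover a set $Y\subset Q$ with $|Y|\leq2j-q-1\leq s/2$. Then $|Q\setminus Y|\geq2(s+1-j)$, so by \eqref{matching} the set $Q\setminus Y$ contains $s+1-j$ pairwise disjoint dense pairs $P$. Apply Lemma \ref{lem-extend} with $d=2$ to the families $\hf(H_i\cap Q,Q)$, with kernels $H_i\setminus Q$, and to these families $\hf(P,Q)$. We obtain $s+1$ pairwise disjoint members of $\hf$, a contradiction.
\end{proof}

Regard the pairs in $\hh$ as the edges of a graph. Let $D$ be the set of vertices $v$ such that $\{v\}\in\hh$ or $v$ has more than $2q$ neighbours outside $Q$. Let $B$ be the set of vertices outside $Q\cup D$ that have more than $2q$ neighbours in $Q$. Any $q+1$ or fewer vertices of $D\cup B$ can be placed greedily in pairwise disjoint members of $\hh$ of the kinds just described. A vertex of $D\setminus Q$ receives a member of cost $2$. By Claim \ref{claim-cost},
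\begin{align}\label{budget}
2|D\setminus Q|+|D\cap Q|+|B|\leq q.
\end{align}
The edges that avoid $D$ and do not join $B$ to $Q$ form a graph with maximum degree at most $4q$ and matching number at most $q$. So there are $O(q^2)$ of them.

Put $g=q-|D\setminus Q|$. By \eqref{budget}, $g\geq|B|$ and $g\geq q/2$. Since $|D|\leq q\leq t$, we may choose a uniformly random subset $X$ of $Q\setminus D$ of size $u-g$. The set $T=D\cup(Q\setminus X)$ has size $t$.

At most $f(u-g)$ members of $\hf(\bar T)$ have two or more elements in $Q$. By \eqref{second} and the bound on the edges above, all but $O(q^2M)$ of the other members contain a pair joining $B$ to $X$. By Claim \ref{claim-q}(b) and $|Q\setminus D|\geq1.95s$, the expected number of members containing such a pair is at most
\[
|B|\cdot1.85s\cdot\frac{u}{1.95s}\,M\leq0.95guM.
\]
On the other hand, by \eqref{restrict} and $g\leq q=O(\eps u)$,
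\[
f(u)-f(u-g)\geq g(u-g)\binom{n-2s-1}{k-2}\geq(1-O(\eps))guM.
\]
Finally $q^2=O(\eps gu)$. Thus some choice of $X$ gives
\[
|\hf(\bar T)|\leq f(u)-(0.05-O(\eps))guM<f(u),
\]
contradicting \eqref{assume}.
\end{proof}

\section{Concluding remarks}

We have not computed the constant $C$, and for $s=1$ the ranges in \cite{FW,Z} are much better than ours. The maximum of $\gamma_s(\hf)$ for $(s+1)k\leq n<Csk$ remains open in general.

The maximum degree bound $\frac23-o(1)$ of \cite{FW} also extends to all $s$. Take $A,Z_1,\ldots,Z_r$ from Theorems \ref{thm-main2} and \ref{thm-tb} as in Section 4. Give weight $1$ to the vertices of $A$ and weight $\frac12$ to those of the sets $Z_i$. The total weight is at most $3s/2$, and every member of $\hk$ has weight at least $1$. Hence $\nu(\hf)\leq s$ and $\mu(\hf)\geq\alpha^{-1}(800(s+1)k/n)^3$, where $0<\alpha<1$, imply $\varrho(\hf)\geq(1-\alpha)\frac{2}{3s}$.

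The family $\hk$ in Theorem \ref{thm-main2} can be covered by $ds$ vertices. Therefore $\nu(\hf)\leq s$ implies
\[
\gamma_{ds}(\hf)\leq\left(\frac{400d(s+1)k}{n}\right)^{d+1}\binom nk.
\]
For $k>d$ and $n\geq(s+1)k$ the family $\ha_{d+1}$ shows that this is sharp up to a factor depending only on $d$. It is not always extremal: for $s=1$, $d=2$ and large $n$ the family generated by the Fano plane does better \cite{FWdd}. We expect such exceptions to occur only for small $s$.

\begin{prob}
Let $2\leq d<k$, and let $s$ and $n/(sk)$ be sufficiently large in terms of $d$. Does every $\hf\subset\binom{[n]}{k}$ with $\nu(\hf)\leq s$ satisfy $\gamma_{ds}(\hf)\leq\gamma_{ds}(\ha_{d+1})$?
\end{prob}

\end{document}
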